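\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbf F}
\newcommand{\Z}{\mathbf Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fg}{\mathfrak g}
\newcommand{\be}{\mathbf e}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Cal}{\operatorname{Cal}}
\newcommand{\wt}{\widetilde}

\title[Extremal Derived Length at Arbitrary Height]{Extremal Derived Length in Cartan-Type Automorphism Groups: Arbitrary Height and the Contact Family}
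\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In characteristic $p\ge5$, Ma proved that the $j$-th derived subgroup of the height-one Witt--Jacobson, special, and Hamiltonian unipotent radicals is $\gamma_{2^j}$. In the same ranks we prove the stronger identity $[\gamma_a,\gamma_b]=\gamma_{a+b}$ for all $a,b$, at every divided-power height. The group concerned is the kernel of the action on $\fm/\fm^2$, which is the unipotent radical whenever the heights are equal. We determine its lower central series, class, and number of generators. We also treat the remaining height-one family. The contact radical has the largest derived length its class permits, but its derived series is not the series $(\gamma_{2^j})$, and we list all pairs $(a,b)$ for which the identity fails. The main tool is a Calabi homomorphism in $2r$ variables that does not degenerate when $p$ divides $r+1$.
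\end{abstract}

\maketitle

\section{Introduction}

The lower central series of a group satisfies $[\gamma_a,\gamma_b]\subseteq\gamma_{a+b}$. This bounds the derived length of a group of class $c$ by $\lceil\log_2(c+1)\rceil$. We show that all these inclusions are equalities in three families of unipotent groups $U_W$, $U_S$, $U_H$, attached to the simple Lie algebras $W(n;\mathbf m)$, $S(n;\mathbf m)^{(1)}$, $H(n;\mathbf m)^{(2)}$ with $n\ge2,3,4$ respectively. The height vector $\mathbf m$ is arbitrary. For $\mathbf m=(m,\dots,m)$ these groups are the unipotent radicals of the automorphism groups. With $D=(p-1)(m_1+\dots+m_n)$, Theorem~\ref{thm:main} gives
\[
 [\gamma_a(U),\gamma_b(U)]=\gamma_{a+b}(U)\qquad(a,b\ge1),
\]
\[
 \cl(U_W)=D-1,\qquad \cl(U_S)=D-2,\qquad \cl(U_H)=D-3 .
\]
The class is thus linear in the heights, although the length of the congruence filtration is exponential in them. For $p=5$ and $\mathbf m=(2,2,2,2)$, the group $U_H$ over $\F_5$ has class $29$, derived length $5$, and $139$ generators, while its congruence filtration has length $94$.

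The contact family is different. For the unipotent radical $U_K$ belonging to $K(2r+1;\mathbf 1)^{(1)}$, Theorem~\ref{thm:contact} shows that the derived length is again extremal, but
\[
 \gamma_{2^j}(U_K)/U_K^{(j)}\simeq(k,+)\qquad(4\le2^j\le2p-4).
\]
We do not treat contact algebras of greater height.

The closest earlier work is that of Ma \cite{Ma}. For $\mathbf m=\mathbf 1$ and types $W,S,H$, he determines the lower central series and the Frattini quotient and proves $U^{(j)}=\gamma_{2^j}(U)$. His bracket lemma in type $W$ already covers all pairs of degrees. In type $K$ he identifies the automorphism group scheme but does not compute either series. We follow him in using flux and Calabi characters to bound commutator subgroups from above. The automorphism groups and their congruence quotients are due to Wilson \cite{Wilson}. Generation of the positive part of a restricted Cartan-type algebra in degree one goes back to Kostrikin and Shafarevich \cite{KS}; see also \cite[Lemma~5.2]{MaE} for type $K$ and \cite{MaD} for polynomial divergence-free fields. The height-one Hamiltonian group also occurs in the theory of quantization \cite{BV}.

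Two difficulties arise at greater height. First, the fields of degree one generate only a subalgebra of the height-one algebra, so the lower central series is far from the congruence filtration. We describe it by powers of the maximal ideal, and pass to a Rees algebra to turn these powers into a grading. Second, the Calabi homomorphism of \cite{Ma} carries a factor $r+1$. When $p\mid r+1$ it is replaced there by a calculation of $\mathrm{Sp}_{2r}$-covariants at height one. In Section~\ref{sec:calabi} we construct a homomorphism without that factor, for every $r\ge2$ and every height. By symplectization it also handles the contact groups with $p\mid r+2$. The models for the construction are the real Calabi invariant \cite{Calabi}, the Atiyah--Bott two-form on a space of connections \cite{AB}, and its equivariant prequantization (see \cite{FP}). The new point is to integrate in characteristic $p$, which is possible only along suitable paths.

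\section{Divided-power coordinates and leading fields}

The ground field $k$ is any field of characteristic $p\ge5$. Groups are abstract groups of $k$-points, so finite and algebraically closed fields are treated together. We put $P_1(G)=G$ and $P_{j+1}(G)=P_j(G)^p[P_j(G),G]$.

\subsection{The divided-power algebra}

The algebra $O=O(n;\mathbf m)$ has basis $x^{(\alpha)}$, $0\le\alpha_i<p^{m_i}$, and $\partial_ix^{(\alpha)}=x^{(\alpha-\be_i)}$. It is a truncated polynomial algebra on the $\mu=\sum m_i$ elements $x_i^{(p^l)}$, $0\le l<m_i$. We call these \emph{generators}, and \emph{higher generators} if $l\ge1$. The power $\fm^j$ of the maximal ideal is spanned by the $x^{(\alpha)}$ for which the $p$-adic digits of all the $\alpha_i$ sum to at least $j$. The last nonzero power is $\fm^D=kM$, where $D=\mu(p-1)$ and $M$ is the top monomial. Derivatives of higher generators lie in $\fm^{p-1}$. Put
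\[
 \partial\fm^j=\textstyle\sum_i\partial_i(\fm^j)\subseteq\fm^{j-1},\qquad W=\bigoplus_iO\partial_i,\qquad \Omega=O\otimes\Lambda(dx_1,\dots,dx_n).
\]
The \emph{weights} of $x^{(\alpha)}$ and $dx_i$ are $\alpha$ and $\be_i$. Their \emph{degrees} are $|\alpha|$ and $1$.

Since $(uv)^{(j)}=u^jv^{(j)}$, a monomial $h\in\fm^2$ has $h^{(j)}=0$ for $j\ge p$. Hence, for $\epsilon_i\in\fm^2$, the substitution $x_i\mapsto x_i+\epsilon_i$ defines a divided-power automorphism of $O$ by Taylor's formula
\begin{equation}\label{eq:taylor}
 g(f)=\textstyle\sum_\beta\epsilon^{(\beta)}\partial^\beta f .
\end{equation}
These automorphisms form a group $U_W$, which acts on the complex $\Omega$. Let $U_S$ and $U_H$ be the stabilizers in $U_W$ of
\[
 \omega_S=dx_1\wedge\dots\wedge dx_n,\qquad \omega_H=\textstyle\sum_{i\le r}dx_i\wedge dx_{i'}\quad(n=2r).
\]
Here $i\mapsto i'$ is the involution exchanging $i$ and $i+r$, and $\{x_i,x_{i'}\}$ is called a \emph{pair}. Write
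\[
 D_{ij}(h)=\partial_jh\,\partial_i-\partial_ih\,\partial_j,\qquad
 X_f=\textstyle\sum_{i\le r}(\partial_if\,\partial_{i'}-\partial_{i'}f\,\partial_i),\qquad\{f,g\}=X_f(g).
\]
Then $\iota_{X_f}\omega_H=-df$ and $[X_f,X_g]=X_{\{f,g\}}$. The Leibniz rule gives
\begin{equation}\label{eq:exchange}
 \{fu,gv\}-\{fv,gu\}=2fg\{u,v\}+T_{u,v}(fg),\qquad T_{u,v}(h)=v\{u,h\}-u\{v,h\}.
\end{equation}
For an ordinary monomial $h$ in $x_1,\dots,x_{2r}$, differentiation shows the following.
\begin{itemize}
\item[(T1)] For $i\le r$, the operator $T_{x_i,x_{i'}}$ multiplies $h$ by its degree in the pair of $x_i$.
\item[(T2)] Suppose that $x_i,x_j$ lie in different pairs, that $x_j\mid h$, and that the exponent of $x_i$ in $h$ is not $-1$ modulo $p$. Then $T_{x_{i'},x_j}(hx_i/x_j)$ is a nonzero multiple of $h$ plus a multiple of $hx_ix_{i'}/(x_jx_{j'})$. The last term is absent if $x_{j'}\nmid h$.
\end{itemize}

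\subsection{Contact coordinates}

On $O(2r+1;\mathbf 1)$ use coordinates $x_1,\dots,x_{2r},z$, give $z$ degree $2$, and put
\[
 \omega_K=dz+\textstyle\sum_{i\le r}(x_i\,dx_{i'}-x_{i'}\,dx_i).
\]
Let $U_K$ be the group of automorphisms $g$ such that $g\omega_K\in O^\times\omega_K$ and $g-1$ raises degree. With $E=\sum x_i\partial_i$, the contact fields are the fields $K_f=X_f+(\partial_zf)E+(2f-Ef)\partial_z$. They satisfy $\omega_K(K_f)=2f$ and $L_{K_f}\omega_K=2(\partial_zf)\omega_K$. We identify $K_f$ with $f$, so that the space $\fg_a$ of contact fields of degree $a$ consists of the functions of degree $a+2$. If $f,g$ are monomials in the $x_i$ with $z^if\in\fg_a$ and $z^jg\in\fg_b$, then
\begin{equation}\label{eq:contact}
 [z^if,z^jg]=z^{i+j}\{f,g\}+(bi-aj)\,z^{i+j-1}fg .
\end{equation}
The top component is $\fg_N=kM$, where $N=(2r+2)(p-1)-2$.

\subsection{Unipotent radicals}\label{sec:radicals}

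Let $k$ be algebraically closed. By \cite{Wilson} and \cite[\S\S6.3, 7.3]{Strade}, the automorphism groups of the simple graded algebras of types $W,S,H,K$ are the group of divided-power automorphisms of $O$ and its stabilizers of $k\omega_S$, $k\omega_H$, $O^\times\omega_K$. Moreover, a substitution $x_i\mapsto f_i\in\fm$ with invertible linear part gives such an automorphism of $O$ exactly when $x_j^{(p^l)}$ is absent from $f_i$ for $m_i+l>m_j$.

Thus $U_W,U_S,U_H$ are the kernels of the actions on $\fm/\fm^2$. They are unipotent, and connected because dilation contracts them. At equal heights the quotients are $\mathrm{GL}_n$, $\mathrm{GL}_n$, $\mathrm{CSp}_{2r}$, so the kernels are the unipotent radicals. Likewise $U_K$ is the unipotent radical, with quotient $\mathrm{CSp}_{2r}$. These facts serve only to interpret the theorems.

\subsection{Leading fields}

For $g\ne1$ in one of our groups, the lowest homogeneous component of $g-1$ is a vector field, the \emph{leading field} of $g$. For a subgroup $A$, let $\gr A$ be the additive group generated by its leading fields. Products add leading fields of equal degree, and commutators bracket them. Successive cancellation of leading fields then gives
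\begin{equation}\label{eq:gr}
 [\gr A,\gr B]\subseteq\gr[A,B];\qquad A\subseteq B\text{ and }\gr A=\gr B\ \Longrightarrow\ A=B .
\end{equation}
Since $g^p-1=(g-1)^p$, the operator $g-1$ raises degree by at least $j$ when $g\in P_j$.

\section{Main theorems}

For $j\ge1$ define a graded space of vector fields by
\[
 \cE_j=\begin{cases}
 \fm^{j+1}W&\text{in type }W,\\
 \sum_{i<l}D_{il}(\fm^{j+2})&\text{in type }S,\\
 \{X_f:f\in\partial\fm^{j+3}\}&\text{in type }H.
 \end{cases}
\]

\begin{theorem}[Arbitrary height]\label{thm:main}
Let $\mathbf m$ be arbitrary, and let $U$ be $U_W$ with $n\ge2$, $U_S$ with $n\ge3$, or $U_H$ with $n\ge4$.
\begin{enumerate}
\item For all $a,b\ge1$ one has $[\gamma_a(U),\gamma_b(U)]=\gamma_{a+b}(U)$. In particular $U^{(j)}=\gamma_{2^j}(U)$.
\item For $j\ge2$ one has $P_j(U)=\gamma_j(U)$ and $\gr\gamma_j(U)=\cE_j$.
\item The class $c$ of $U$ is $D-1$, $D-2$, $D-3$ respectively, and the derived length is $\lceil\log_2(c+1)\rceil$.
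\item If $|k|=p^f$, the minimal number of generators of $U$ is $f$ times, respectively,
\[
 n\binom{\mu+1}2,\qquad n\binom{\mu+1}2-\mu+n,\qquad\binom{\mu+2}3+\binom{\mu-n+1}2+\mu+1 .
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[The contact radical]\label{thm:contact}
Let $r\ge1$ and $U=U_K$.
\begin{enumerate}
\item The class $c$ of $U$ is $N$ if $p\nmid r+2$ and $N-1$ if $p\mid r+2$. The derived length is $\lceil\log_2(c+1)\rceil$, and $P_j(U)=\gamma_j(U)$ for all $j$.
\item The quotient $\gamma_{a+b}(U)/[\gamma_a(U),\gamma_b(U)]$ is isomorphic to $(k,+)$ in the following two cases, and is trivial otherwise:
\begin{itemize}
\item[(i)] $a=b$ is even and $a\le p-3$;
\item[(ii)] $p\nmid r+2$, $p\mid a$, $p\mid b$, and $a+b=2p\bigl(r-\lfloor(r+1)/p\rfloor\bigr)$.
\end{itemize}
\item The quotient $\gamma_{2^j}(U)/U^{(j)}$ is isomorphic to $(k,+)$ if $4\le2^j\le2p-4$, and is trivial otherwise.
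\item If $|k|=p^f$, the minimal number of generators of $U$ is $f\bigl(\binom{2r+2}3+2r\bigr)$, increased by $f$ when $p\mid r+2$.
\end{enumerate}
\end{theorem}

\begin{remark}[Unequal heights]
At unequal heights, $U$ cannot in general be replaced in Theorem~\ref{thm:main}(1) by the whole unipotent radical $G$. Take $W(2;\mathbf m)$ with $m_1<m_2$, and give $x_1,x_2$ degrees $2,3$. By \S\ref{sec:radicals}, $\gr G$ is positively graded, and its degree-one part has basis $A=x_2\partial_1$, $B=x_1^2\partial_2$. The degree-two part of $\gr\gamma_2(G)$ is a line, so $G^{(2)}$ has no leading field of degree $4$. But $\gamma_4(G)$ has the leading field $[A,[A,[A,B]]]=-6x_2^2\partial_1$.
\end{remark}

\section{The Rees group}

Put $\fm^w=O$ for $w\le0$, and let
\[
 \wt O=\bigoplus_{w\in\Z}s^w\fm^w\subseteq O[s^{\pm1}],\qquad
 \wt\Omega^{\,l}=\bigoplus_{w\in\Z}s^w\fm^{w-l}\Omega^l .
\]
Here \emph{degree} means the exponent of $s$, while $s$ has weight zero and $ds=0$. The coordinates of $\wt O$ are $\wt x_i=sx_i$. The derivations $s^{-1}\partial_i$ preserve $\wt O$, and $\wt\Omega$ is the exterior algebra over $\wt O$ on the $d\wt x_i$.

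Let $\wt U_W$ be the group of substitutions $\wt x_i\mapsto\wt x_i+\epsilon_i$ fixing $s$, with $\epsilon_i\in\wt O$ of degree at least $2$. By \eqref{eq:taylor} it acts on $\wt\Omega$, and $g-1$ raises degree. As before, $g-1$ raises degree by at least $j$ for $g\in P_j(\wt U_W)$. Let $\wt U_S,\wt U_H$ be the stabilizers of $\omega_S,\omega_H$. Setting $s=1$ gives \emph{specialization} homomorphisms $\wt U_X\to U_X$.

Call a substitution \emph{elementary} if it adds a scalar multiple of one monomial to one coordinate and fixes the others. Cancellation of lowest terms shows that $U_W$ and $\wt U_W$ are generated by their elementary substitutions.

\begin{lemma}[Action on cohomology]\label{lem:homotopy}
The groups $U_W$ and $\wt U_W$ act trivially on the cohomology of $\Omega$ and $\wt\Omega$ respectively.
\end{lemma}

\begin{proof}
Let $g$ add the monomial term $h$ to a coordinate. Write $\iota$ and $L$ for contraction and Lie derivative along the corresponding coordinate field. On forms,
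\[
 g=\textstyle\sum_{j\ge0}\bigl(h^{(j)}L^j+h^{(j)}dh\wedge\iota L^j\bigr).
\]
Hence $g-1=dQ+Qd$ for $Q=\sum_{j\ge0}h^{(j+1)}\iota L^j$, and $Q$ preserves the complex.
\end{proof}

\begin{lemma}[Realization of fields]\label{lem:real}
For $X=W,S,H$, the specialization $\wt U_X\to U_X$ is surjective. Moreover $\gr U_X$ is the space $\fu$ of fields $\xi\in\fm^2W$ with $L_\xi\omega_X=0$, there being no condition in type $W$.
\end{lemma}

\begin{proof}
Clearly $\gr U_X\subseteq\fu$. By \eqref{eq:gr}, it suffices to realize a set of homogeneous additive generators of $\fu$ as leading fields of specializations. For $\eta\in\fm^2W$, let $\phi_\eta\in\wt U_W$ be $x_i\mapsto x_i+s\eta(x_i)$. This settles type $W$.

In the other types we use the classical method of generating functions. Suppose that $\xi=\eta-\eta'\in\fu$ and that
\[
 \phi_\eta\omega_X=\omega_X+sL_\eta\omega_X,\qquad\phi_{\eta'}\omega_X=\omega_X+sL_{\eta'}\omega_X .
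\]
Then $\phi_{\eta'}^{-1}\phi_\eta$ lies in $\wt U_X$ and realizes $\xi$. In type $H$, take for $\eta$ the part of $\xi$ involving $\partial_1,\dots,\partial_r$. In type $S$ the displayed identities hold for fields with one component. Decomposing by weight, a divergence-free field is a linear combination of fields
\begin{equation}\label{eq:terms}
 x^{(\alpha)}\partial_i\quad(\alpha_i=0),\qquad x^{(\alpha+\be_i)}\partial_i-x^{(\alpha+\be_j)}\partial_j,
\end{equation}
formed from its own monomials. Every multiple of such a field has the required form.
\end{proof}

\section{The divided Calabi homomorphism}\label{sec:calabi}

Let $n=2r\ge4$. In this section $(R,\Omega_R,G)$ is one of
\[
 (O,\Omega,U_W),\qquad(\wt O,\wt\Omega,\wt U_W),\qquad(O,\Omega,U_W\rtimes\mathrm{SL}_n(k))\ \text{ with }\mathbf m=\mathbf 1 .
\]
We write $x_i$ for the coordinates of $R$, put $\theta_0=\sum_{i\le r}x_i\,dx_{i'}$ and $\omega=d\theta_0$, and often omit the sign $\wedge$. Let $\int$ be the projection $\Omega^n_R\to H^n(\Omega_R)$.

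The group $G$ is generated by elementary substitutions and preserves $\int$. This is Lemma~\ref{lem:homotopy}, together with the fact that a transvection, having order $p$, acts trivially on the line $H^n(\Omega)$. We use the canonical divided powers of two-forms: if $\eta$ is a sum of decomposable two-forms, $\eta^{(l)}$ is their $l$-th elementary symmetric function.

\begin{proposition}[Divided Calabi homomorphism]\label{prop:calabi}
There is a polynomial map $c=c_1+c_2+\cdots$ from $R^n$ to $\Omega_R^n$, with $c_l$ homogeneous of degree $l$, which commutes with specialization and has the following properties.
\begin{itemize}
\item[(a)] The linear map $c_1$ raises degree by exactly $n+1$. If all $\epsilon_i$ have degree at least $e+1$, then $c_l(\epsilon)$ has degree at least $n+2+le$.
\item[(b)] $\int c_1(\epsilon)=\int x_r\epsilon_n\,\omega^{(r)}$ for all $\epsilon\in R^n$.
\item[(c)] The map $\Cal(g)=\int c(gx_1-x_1,\dots,gx_n-x_n)$ is a homomorphism from the stabilizer of $\omega$ in $G$ to $H^n(\Omega_R)$.
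\end{itemize}
\end{proposition}

If $\epsilon$ is the coefficient vector of $X_f$, the right side of (b) is $\int x_r\partial_rf\,\omega^{(r)}=-\int f\omega^{(r)}$.

\subsection{A two-form on the space of one-forms}

Regard $\Omega^1_R$ as an affine space over $k$, and let $Z$ be the subspace of closed forms. The formula
\[
 \Sigma_\theta(u,v)=\int u\,v\,(d\theta)^{(r-1)}
\]
defines a polynomial two-form on this space, with values in $H^n(\Omega_R)$. It is invariant under $G$ and under translations by $Z$. It is closed, because its exterior derivative on $u,v,w$ is $\int d\bigl(uvw\,(d\theta)^{(r-2)}\bigr)=0$. Degrees of polynomial forms on $\Omega_R^1$ will always count differentials.

\begin{lemma}[Dependent weights]\label{lem:weights}
If the one-forms $u_1,\dots,u_l$ have weights that are linearly dependent over $\mathbf Q$, then $du_1\cdots du_l=0$.
\end{lemma}

\begin{proof}
It suffices to treat forms $u=x^{(\nu-\be_i)}dx_i$. These are defined in the divided-power algebra over $\Z$, which embeds in $\mathbf Q[x]$. There $du=(\sum_j\nu_j\,dx_j/x_j)\wedge u$.
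\end{proof}

Write $\theta_\nu$ for the weight components of $\theta$. By the lemma, $(d\theta)^{(r-1)}=\sum_\Gamma\prod_{\nu\in\Gamma}d\theta_\nu$, where $\Gamma$ runs over sets of $r-1$ distinct weights. So $\Sigma$ has degree at most $3$ in each block of variables $\theta_\nu$.

Decompose $\Sigma$ by its multidegree in these blocks. Each component is closed. Contract it with the Euler field of the lexicographically first block that occurs in it, and divide by its degree in that block, which is $1$, $2$, or $3$. By Cartan's formula, the sum $A$ of the resulting one-forms is a primitive of $\Sigma$. It has the shape
\begin{equation}\label{eq:potential}
 A_\theta(v)=\int A^\circ_\theta(v),\qquad
 A^\circ_\theta(v)=\sum_{\alpha,\beta,\Gamma}\lambda_{\alpha\beta\Gamma}\,\theta_\alpha v_\beta\prod_{\nu\in\Gamma}d\theta_\nu ,
\end{equation}
with constants $\lambda_{\alpha\beta\Gamma}\in\F_p$ that are the same for $O$ and $\wt O$. We record three properties.

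\begin{itemize}
\item[(A1)] The form $A$ vanishes at the points of $Z$, since $r\ge2$. If $r\ge4$, it also vanishes wherever the weights of $d\theta$ span a $\mathbf Q$-space of dimension at most $2$, by Lemma~\ref{lem:weights}.
\item[(A2)] Let $V_\alpha$ be the span of the forms $f\kappa$ with $f\in R$ of weight $\alpha$ and $\kappa\in Z$. For $v\in V_\alpha$, every $dv_\nu$ is a multiple of the one-form $d(x^{(\alpha)})$. So each term of \eqref{eq:potential} has degree at most $3$ in the directions of $V_\alpha$. We can therefore integrate $A^\circ$ along any segment with direction in $V_\alpha$, by the rule $\int_0^1t^jdt=1/(j+1)$ for $j\le2$. Stokes' formula for $A$ holds on parallelograms with sides in $V_\alpha$ and $V_\beta$, and on triangles with sides in one $V_\alpha$, because in these degrees it is an identity over $\Z[1/6]$.
\item[(A3)] For $\kappa,\kappa'\in Z$, the restriction of $\Sigma$ to $\theta+R\kappa+R\kappa'$ has constant coefficients. Indeed $uv$ is then a multiple of $\kappa\kappa'$, and $(d\theta)^{(r-1)}$ varies only by elements of the ideal $(\kappa,\kappa')$. The restriction of $\Sigma$ to $\theta+R\kappa$ is zero.
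\end{itemize}

\subsection{Integration along paths}

A \emph{step} with label $(f,\kappa)\in R\times Z$ leads from a point $\theta$ to $\theta+f\kappa$. A \emph{path} is a finite chain of steps and reversed steps, and a \emph{loop} is a closed path. The group $G$ acts on paths through points and labels. Translations by $Z$ act on paths and leave the labels unchanged.

Replace each step by the broken line with edges $f_\alpha\kappa\in V_\alpha$, where the $f_\alpha$ are the weight components of $f$ in lexicographic order. For a path $\ell$, let $J(\ell)\in\Omega^n_R$ be the integral of $A^\circ$ along the resulting broken line, and put $I(\ell)=\int J(\ell)$.

\begin{lemma}[Invariance on loops]\label{lem:loops}
If $\ell$ is a loop, and $\phi$ is an element of $G$ or a translation by $Z$, then $I(\phi\ell)=I(\ell)$.
\end{lemma}

\begin{proof}
Suppose first that $r\le3$. Then $A$ has total degree $r+1\le4<p$. It can be integrated along every segment, and Stokes' formula holds on every triangle. By (A3), the broken line of a step may be replaced by the straight segment. So $I(\ell)$ is the integral of $\Sigma$ over a fan of triangles spanning the loop. This is invariant, since $\phi$ is affine and preserves $\Sigma$.

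Now let $r\ge4$. We may assume that $\phi$ is elementary or a translation. Consider the following loops, based at any point $\theta$:
\begin{gather*}
 (f,\kappa)(f',\kappa')(f,\kappa)^{-1}(f',\kappa')^{-1},\\
 (f,\kappa)(f',\kappa)(f+f',\kappa)^{-1},\qquad
 (f,\kappa)(f,\kappa')(f,\kappa+\kappa')^{-1}.
\end{gather*}
Their broken lines lie in $\theta+R\kappa+R\kappa'$. They can be contracted there by interchanging adjacent edges and by merging adjacent edges that belong to the same $V_\alpha$. These moves cross the parallelograms and triangles of (A2). So $I$ is the area enclosed by the broken line for the constant form of (A3). That form vanishes on $R\kappa$, $R\kappa'$, and $R(\kappa+\kappa')$, so straightening the steps does not change the area. The values of $I$ on the three loops are therefore
\[
 \Sigma_\theta(f\kappa,f'\kappa'),\qquad0,\qquad\tfrac12\Sigma_\theta(f\kappa,f\kappa').
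\]
The map $\phi$ takes each loop to one of the same kind. Hence $\Delta(\ell)=I(\phi\ell)-I(\ell)$ vanishes on all of them.

The function $\Delta$ is additive under concatenation and changes sign under reversal. The three displayed words are defining relations for the group $R\otimes_\Z Z$ on the generators $(f,\kappa)$. So on loops based at $0$, the function $\Delta$ factors through an additive map on the kernel of $R\otimes_\Z Z\to\Omega^1_R$. Any loop can be moved to the base point $0$ by conjugation, without changing $\Delta$.

This kernel is graded by total weight. It remains to treat a loop $\ell$ at $0$ whose labels $(f,\kappa)$ are homogeneous, all of the same total weight $\nu$. Its broken line consists of forms of weight $\nu$. If $\phi$ is a translation by $Z$, then $d\theta$ still has weight $\nu$ along the broken line of $\phi\ell$. If $\phi$ adds a monomial of weight $\beta$ to $x_i$, then all weights on the broken line of $\phi\ell$ lie in $\nu+\Z(\beta-\be_i)$, by \eqref{eq:taylor}. In both cases (A1) gives $I(\ell)=I(\phi\ell)=0$.
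\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:calabi}]
Let $\ell_\epsilon$ be the path that \emph{ends} at $\theta_0$ and has successive labels
\[
 \bigl(x_i+\epsilon_i,\ d(x_{i'}+\epsilon_{i'})\bigr),\qquad i=1,\dots,r .
\]
The path $\ell_0$ starts at $0$. Put $c(\epsilon)=J(\ell_\epsilon)-J(\ell_0)$. By \eqref{eq:potential}, $J(\ell_\epsilon)$ is a fixed $\F_p$-linear combination of products $u_0u_1du_2\cdots du_r$. Each $u_i$ has the form $f\,dh$, where $f$ and $h$ are coordinates or weight components of entries of $\epsilon$. Each product involves $n+2$ such functions. This proves (a) and compatibility with specialization.

For (c), let $g\in G$ fix $\omega$, and put $\hat g(\theta)=\theta_0+g(\theta-\theta_0)$. This defines an action of the stabilizer. The map $\hat g$ is $g$ followed by translation by the closed form $\theta_0-g\theta_0$, so it fixes $\theta_0$ and preserves $Z$. Since $\hat g\ell_0=\ell_{gx-x}$, we have $\Cal(g)=I(\hat g\ell_0)-I(\ell_0)$.

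Let $\ell$ be any path from a point $\kappa\in Z$ to $\theta_0$. Then $(1,\kappa)\,\ell\,\ell_0^{-1}$ is a loop at $0$. By (A1), $I$ vanishes on its first step and on the image of that step under $\hat g$. Lemma~\ref{lem:loops} gives $\Cal(g)=I(\hat g\ell)-I(\ell)$. The choice $\ell=\hat h\ell_0$ yields $\Cal(g)=\Cal(gh)-\Cal(h)$.

For (b), we differentiate $I(\ell_{\lambda\epsilon})$ at $\lambda=0$. Parametrize an edge of the broken line by $\Psi(\lambda,t)$, and write $\Psi^*A=P\,dt+Q\,d\lambda$. By (A2), $P$ and $Q$ have degrees at most $2$ and $3$ in $t$. Hence
\[
 \partial_\lambda\int_0^1P\,dt=Q\big|_{t=0}^{t=1}+\int_0^1\Sigma_\Psi(\partial_\lambda\Psi,\partial_t\Psi)\,dt .
\]
Sum over the edges and put $\lambda=0$. The boundary terms telescope to zero, since the final point is fixed and $A$ vanishes at $0$.

The only edges with $\partial_t\Psi\ne0$ now have directions $v_i=x_i\,dx_{i'}$, and on them $\Psi=v_1+\dots+v_{i-1}+tv_i$. The form $v_i(d\Psi)^{(r-1)}$ vanishes for $i<r$. For $i=r$ it equals $v_r\omega'$, where $\omega'=dv_1\cdots dv_{r-1}$. On that edge
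\[
 \Psi(\lambda,t)=\theta_0-\bigl((1-t)x_r+\lambda f_t\bigr)\,d(x_n+\lambda\epsilon_n)
\]
for some $f_t\in R[t]$. So $\partial_\lambda\Psi\equiv(t-1)x_r\,d\epsilon_n$ modulo $dx_n$ at $\lambda=0$, and
\[
 \int c_1(\epsilon)=-\frac12\int x_r^2\,d\epsilon_n\,dx_n\,\omega'
 =\int x_r\epsilon_n\,dx_r\,dx_n\,\omega'=\int x_r\epsilon_n\,\omega^{(r)}.\qedhere
\]
\end{proof}

\section{The Witt--Jacobson, special, and Hamiltonian groups}

In this section $U=U_X$ is as in Theorem~\ref{thm:main}.

\subsection{Leading fields of the lower $p$-central series}

\begin{proposition}\label{prop:upper}
For $j\ge2$ one has $\gr P_j(U)\subseteq\cE_j$.
\end{proposition}

\begin{proof}
Let $g\in P_j(U)$ have leading field $\xi$. By Lemma~\ref{lem:real}, $g$ is the specialization of some $\wt g\in P_j(\wt U_X)$. The elements $\wt\epsilon_i=\wt g\wt x_i-\wt x_i$ have degree at least $j+1$. Hence $\epsilon_i=gx_i-x_i\in\fm^{j+1}$ and $\xi\in\fm^{j+1}W$. This settles type $W$.

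In types $S$ and $H$, let $\omega_X$ be an $l$-form, and choose a primitive $\theta$ with linear coefficients. By Lemma~\ref{lem:homotopy}, the flux $h\mapsto[(h-1)s^l\theta]$ is a homomorphism from $\wt U_X$ to the $k$-space $H^{l-1}(\wt\Omega)$. It therefore kills $\wt g$. So $(\wt g-1)s^l\theta$ has a primitive in $\wt\Omega^{\,l-2}$, which may be taken of degree at least $l+j$. Specializing gives
\[
 g\theta-\theta\in d(\fm^{j+2}\Omega^{l-2}).
\]
This space is graded, so it contains $L_\xi\theta=\iota_\xi\omega_X+d\iota_\xi\theta$. The coefficients of $\iota_\xi\theta$ lie in $\fm^{j+2}$, so it also contains $\iota_\xi\omega_X$. In type $S$ this says that $\xi\in\cE_j$. In type $H$ it says that $\xi=X_f$ with $f\in\fm^{j+2}$.

In type $H$ we also have $\Cal(\wt g)=0$. Thus $c(\wt\epsilon)$ is exact in $\wt\Omega$, and it has degree at least $n+2+j$. Specializing gives
\[
 c(\epsilon)\in B:=d(\fm^{j+3}\Omega^{n-1})=(\partial\fm^{j+3})\,\omega_H^{(r)}.
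\]
Identify $\xi$ with its coefficient vector. By Proposition~\ref{prop:calabi}(a) for $O$, the form $c_1(\xi)$ is a homogeneous component of $c(\epsilon)$, so it lies in $B$. Now apply Proposition~\ref{prop:calabi}(b) for $\wt O$ to $s^{j+1}\xi$. The two integrands are homogeneous of degree $n+2+j$, so specialization gives $c_1(\xi)-x_r\partial_rf\,\omega_H^{(r)}\in B$. Therefore $f=\partial_r(x_rf)-x_r\partial_rf$ lies in $\partial\fm^{j+3}$.
\end{proof}

\subsection{Mixed brackets}

We prove in each type that
\begin{equation}\label{eq:mixed}
 [\cE_a,\cE_b]\supseteq\cE_{a+b}\qquad(a,b\ge1).
\end{equation}
The spaces $\cE_j$ decrease to zero. By descending induction on $b$, we may assume that $[\cE_a,\cE_b]$ contains $\cE_{a+b+1}$.

Put $\rho(u,v)=u\,dv-v\,du$, and write $\beta_i$ for the coefficient of $dx_i$ in a one-form $\beta$. If $u\ne x_i$ is a generator, then $x_i\partial_iu=0$, so $\rho(u,x_i)_i=u$.

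Ordinary polynomial forms map to $\Omega$ compatibly with $d$, and we say that such a form lies in a subspace if its image does. Contraction with the Euler field is a surjection
\begin{equation}\label{eq:koszul}
 \iota_E:\textstyle\bigoplus_ik[x]_{e-1}\,dx_i\longrightarrow k[x]_e .
\end{equation}
By exactness of the Koszul complex, its kernel is spanned by the forms $h\rho(x_i,x_j)$ with $h\in k[x]_{e-2}$.

\begin{lemma}[Witt--Jacobson brackets]
The inclusion \eqref{eq:mixed} holds in type $W$.
\end{lemma}

\begin{proof}
For $f\in\fm^a$, $g\in\fm^b$, and $u,v\in\fm$, the space $[\cE_a,\cE_b]$ contains
\[
 [fu\partial_i,gv\partial_j]-[fv\partial_i,gu\partial_j]=fg\bigl(\rho(u,v)_i\,\partial_j+\rho(u,v)_j\,\partial_i\bigr).
\]
Taking $i=j$ and $v=x_i$ gives $\fm^{a+b}u\,\partial_i$ for every generator $u\ne x_i$. Only the fields $x_j^{a+b+1}\partial_j$ remain. Taking $i\ne j$, $u=x_j$, $v=x_i$ gives $x_j^{a+b}(x_j\partial_j-x_i\partial_i)$, whose second term has already been obtained.
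\end{proof}

\begin{lemma}[Special brackets]
The inclusion \eqref{eq:mixed} holds in type $S$.
\end{lemma}

\begin{proof}
Fix three coordinates, say $x_1,x_2,x_3$. In this proof $d$, $\curl$, and the cross product refer to these coordinates only, and one-forms are identified with vectors. The fields $D_{ij}(h)$ with $i,j\le3$ are the fields $\pm\curl(h\,dx_l)$. Let $\cN$ be the space of one-forms whose curl lies in $[\cE_a,\cE_b]$. It contains the exact forms and the forms with coefficients in $\fm^{a+b+3}$. We must show that it contains $h\,dx_l$ for every product $h$ of $a+b+2$ generators.

For divergence-free fields, $[X,Y]=-\curl(X\times Y)$. Also
\[
 \curl(F\,dx_i)\times\curl(G\,dx_j)=\det(dF,dx_i,dx_j)\,dG-\det(dF,dx_i,dG)\,dx_j .
\]
Let $F\in\fm^{a+2}$ and $G\in\fm^{b+2}$. Use this formula first with equal indices, and then with distinct indices, symmetrized in $F$ and $G$. For $\{i,j,l\}=\{1,2,3\}$ we obtain
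\begin{equation}\label{eq:two}
 (\partial_iF\,\partial_jG-\partial_jF\,\partial_iG)\,dx_l\in\cN,\qquad
 \langle F,G\rangle:=B_l(dF,dG)\in\cN,
\end{equation}
where $B_l(\beta,\beta')=\beta_l\beta'+\beta'_l\beta$. Since $B_l$ is symmetric and $O$-bilinear,
\begin{multline*}
 \langle fuu',gvv'\rangle-\langle fuv',gvu'\rangle-\langle fvu',guv'\rangle+\langle fvv',guu'\rangle\\
 =-2fg\,B_l\bigl(\rho(u,v),\rho(u',v')\bigr).
\end{multline*}
Taking $f\in\fm^a$ and $g\in\fm^b$ gives
\begin{equation}\label{eq:module}
 \fm^{a+b}B_l\bigl(\rho(u,v),\rho(u',v')\bigr)\subseteq\cN\qquad(u,v,u',v'\in\fm).
\end{equation}

Suppose that one factor $u$ of $h$ is not among $x_1,x_2,x_3$. Let $u'$ be a second factor, and choose $i\le3$ with $i\ne l$ and $x_i\ne u'$. Then $\rho(u,x_l)\equiv u\,dx_l$ modulo $\fm^2$, so
\[
 B_i\bigl(\rho(u,x_l),\rho(u',x_i)\bigr)\equiv uu'\,dx_l\pmod{\fm^3}.
\]
By \eqref{eq:module}, $h\,dx_l\in\cN$.

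There remain the polynomial forms in $x_1,x_2,x_3$, to which we apply \eqref{eq:koszul} with $e=a+b+3$. Write $\rho_{ij}=\rho(x_i,x_j)$. Then
\[
 B_j(\rho_{ij},\rho_{ij})=2x_i\rho_{ij},\qquad B_1(\rho_{12},\rho_{13})=x_2\rho_{31}-x_3\rho_{12},
\]
and $x_1\rho_{23}+x_2\rho_{31}+x_3\rho_{12}=0$. Since $6$ is invertible, these identities and their permutations express every $x_l\rho_{ij}$ through values of $B_1,B_2,B_3$. By \eqref{eq:module}, $\cN$ contains $\ker\iota_E$.

It now suffices to show that the polynomial forms in $\cN$ map onto $k[x]_e$. If $p\nmid e$, the exact forms do so. Suppose that $p\mid e$, and let $|\alpha|=e$ with $\alpha_l\ge1$. Apply \eqref{eq:exchange} and (T1), for the Jacobian bracket in $x_i,x_j$, to the first family in \eqref{eq:two}. This puts
\[
 (\alpha_i+\alpha_j+2)x^\alpha=(2-\alpha_l)x^\alpha
\]
in the image. The nonzero exponents of $x^\alpha$ cannot all be $2$ modulo $p$, because $p$ divides none of $2,4,6$. Hence $x^\alpha$ is in the image.
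\end{proof}

\begin{lemma}[Hamiltonian brackets]
The inclusion \eqref{eq:mixed} holds in type $H$.
\end{lemma}

\begin{proof}
We work with Hamiltonian functions. Contraction of $d\beta$ with the Poisson bivector defines a map $\Pi:\Omega^1\to O$ with $\Pi(f\,dg)=\{f,g\}$. It satisfies $\Pi(\fm^j\Omega^1)=\partial\fm^j$. Let $\cN$ be the inverse image of $\{\partial\fm^{a+3},\partial\fm^{b+3}\}$. It contains $\fm^{a+b+4}\Omega^1$, and we must show that it contains $\fm^{a+b+3}\Omega^1$.

A monomial $x^{(\alpha)}\in\fm^{j+2}$ lies in $\partial\fm^{j+3}$ if some $\alpha_i\not\equiv-1$ modulo $p$, because $\partial_i(x_ix^{(\alpha)})=(\alpha_i+1)x^{(\alpha)}$. This applies to every product of generators that has fewer than $n(p-1)$ factors among the coordinates.

Let $h\ne0$ be a product of $a+b+2$ generators. Split it as $h=fg$, with $a+1$ and $b+1$ factors. If $h$ has at least four coordinate factors, place at least two in each of $f$ and $g$. For any generators $u,v$, the preceding observation gives $fu,fv\in\partial\fm^{a+3}$ and $gu,gv\in\partial\fm^{b+3}$. Hence
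\[
 h\rho(u,v)=fu\,d(gv)-fv\,d(gu)\in\cN .
\]
If $u$ is a higher generator and $v=x_i$, it follows that $hu\,dx_i\in\cN$.

There remain the polynomial forms, to which we apply \eqref{eq:koszul} with $e=a+b+4$. We have just shown that $\cN$ contains $\ker\iota_E$. For $w\in k[x]_e$ and coordinates $u,v$, the form $\{u,w\}dv-\{v,w\}du$ is killed by $\Pi$, by the Jacobi identity. Its image under $\iota_E$ is $T_{u,v}(w)$. So it suffices to show that these polynomials span $k[x]_e$.

By (T1), their span contains every monomial whose degree in some pair is prime to $p$. Let $w$ be any other monomial. Choose $x_j\mid w$ and a second pair, using $r\ge2$. The degree of $w$ in the second pair is not $-2$ modulo $p$, so that pair contains a variable $x_i$ whose exponent is not $-1$ modulo $p$. The additional monomial in (T2) has degree $2$ modulo $p$ in that pair and is already in the span. Hence so is $w$.
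\end{proof}

\subsection{The central series and the Frattini quotient}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:real} gives $\gr U=\fu\supseteq\cE_1$. By \eqref{eq:gr}, \eqref{eq:mixed}, and induction, $\gr\gamma_j(U)\supseteq\cE_j$. Since $\gamma_j(U)\subseteq P_j(U)$, Proposition~\ref{prop:upper} gives (2). Next,
\[
 \gr[\gamma_a(U),\gamma_b(U)]\supseteq[\cE_a,\cE_b]\supseteq\cE_{a+b}=\gr\gamma_{a+b}(U),
\]
which gives (1). The last nonzero $\cE_j$ is the one defined by $\fm^D=kM$. This gives the class, and (1) then gives the derived length.

For (4), the Frattini subgroup is $P_2(U)$, so we must compute $\dim\fu/\cE_2$. In type $W$ it is $n\dim\fm^2/\fm^3$. For the other types we use the following fact.
\begin{itemize}
\item[($*$)] In two or more variables, and for $2\le j\le5$, the space $\partial\fm^j$ is spanned by the monomials of $\fm^{j-1}$ other than $M$.
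\end{itemize}
Indeed, $M$ occurs in no derivative, and monomials with some $\alpha_i\not\equiv-1$ were treated above. Any other monomial $x^{(\alpha)}\ne M$ is the derivative of some $x^{(\alpha+\be_i)}\in\fm^p$.

In type $H$, the K\"unneth formula shows that $H^1(\Omega)$ has basis $d(x_i^{(p^{m_i})})$. So $\fu$ consists of the $X_f$ with $f$ in the span of $\fm^3$, the $\binom{\mu-n+1}2$ products of two higher generators, and the $\mu$ elements $x_i^{(p^l)}$ with $1\le l\le m_i$. By ($*$), $\partial\fm^5$ has codimension $\binom{\mu+2}3+1$ in $\fm^3$. The formula follows.

In type $S$, divergence gives an exact sequence
\[
 0\to\fu/(\fu\cap\fm^3W)\to\fm^2W/\fm^3W\to\partial\fm^2/\partial\fm^3\to0 .
\]
Its last term has dimension $\mu$ by ($*$). It remains to see that $\cE_2$ has codimension $n$ in $\fu\cap\fm^3W$, which is spanned by fields \eqref{eq:terms}. By ($*$) in the variables other than $x_i$, a field of the first kind lies in $\cE_2$ unless its coefficient is the top monomial in those variables. These $n$ monomial fields occur in no $D_{ij}(h)$.

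A field of the second kind equals $D_{ij}(x^{(\alpha+\be_i+\be_j)})$. Choose a third index $l$. The potential lies in $\fm^4$ unless $\alpha_i\equiv\alpha_j\equiv-1$ and $\alpha_l\not\equiv-1$. In that case the field equals $D_{il}(x^{(\alpha+\be_i+\be_l)})-D_{jl}(x^{(\alpha+\be_j+\be_l)})$, with both potentials in $\fm^{p-1}\subseteq\fm^4$. So it lies in $\cE_2$ in every case.
\end{proof}

\section{The contact group}

Let $U=U_K$. Put $\cK_a=\fg_a$ for $a\ge1$, except that $\cK_N=0$ when $p\mid r+2$. Let $\cK_a^\circ$ be the span of the monomials of $\cK_a$ that are not powers of $z$. Put $M_0=(x_1\cdots x_{2r})^{p-1}$.

\subsection{Realization and the top line}

In the coordinates $w=z-\sum_{i\le r}x_ix_{i'}$, $u_i=2x_i$, $v_i=x_{i'}$, one has $\omega_K=dw+\sum u_i\,dv_i$.

\begin{lemma}\label{lem:Kupper}
One has $\gr U=\bigoplus_{a\ge1}\fg_a$, and $\gr P_j(U)\subseteq\bigoplus_{a\ge j}\cK_a$ for $j\ge2$.
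\end{lemma}

\begin{proof}
Leading fields of elements of $U$ are contact fields. Conversely, let $\xi\in\fg_a$ with $a\ge1$, and write $L_\xi\omega_K=h\omega_K$. Let $\phi$ add $\xi(w)$ to $w$ and $\xi(v_i)$ to $v_i$, fixing the $u_i$. Let $\psi$ subtract $\xi(u_i)/(1+h)$ from $u_i$, fixing the other coordinates. Then
\[
 \phi\omega_K=(1+h)\omega_K-\textstyle\sum\xi(u_i)\,dv_i=(1+h)\,\psi\omega_K .
\]
So $\psi^{-1}\phi$ lies in $U$ and has leading field $\xi$.

For the second assertion, suppose that $p\mid r+2$. We must show that $g=1+\lambda K_M$ is not in $P_2(U)$ when $\lambda\ne0$. Put $O'=O[y]/(y^p)$, $\sigma=1+y$, and $\theta=\sigma\omega_K$. The coordinates
\[
 \sigma u_1,\dots,\sigma u_r,\ y,\ v_1,\dots,v_r,\ w
\]
identify $O'$ with $O(2r+2;\mathbf 1)$ and $d\theta$ with $\omega_H$. If $h\in U$ multiplies $\omega_K$ by $\tau$, extend $h$ to $O'$ by $\sigma\mapsto\sigma/\tau$. This is the unique extension fixing $\theta$, so extension is a homomorphism. The extensions have $p$-power order, so their linear parts have determinant $1$. Proposition~\ref{prop:calabi} therefore gives a homomorphism $\Cal:U\to(k,+)$, which kills $P_2(U)$.

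In the ordinary grading of $O'$, the operator $g-1$ raises degree by at least $e=(2r+1)(p-1)-2$, and $2e>(2r+2)(p-1)$. Hence $g=1+\xi$ on $O'$ for a vector field $\xi$, we have $L_\xi\theta=g\theta-\theta=0$, and only $c_1$ contributes to $\Cal(g)$. By Cartan's formula $\xi=X_F$, where $F=\theta(\xi)=2\lambda\sigma M$. Up to a nonzero scalar,
\[
 F=\sigma^{1-r(p-1)}\,w^{p-1}\textstyle\prod_i(\sigma u_i)^{p-1}v_i^{p-1}.
\]
Since $\sigma^p=1$ and $p\mid r+2$, the first factor is $(1+y)^{p-1}$. So $F$ contains the top monomial of $O'$, and $\Cal(g)=-\int F\omega_H^{(r+1)}\ne0$.
\end{proof}

\subsection{Homogeneous contact brackets}

\begin{lemma}[Contact brackets]\label{lem:Kbracket}
Let $a,b\ge1$, and let $z^lh$ be a nonzero monomial of $\cK_{a+b}$, where $h$ involves only the $x_i$. Then $z^lh\in[\cK_a^\circ,\cK_b^\circ]$ unless
\begin{itemize}
\item[(E1)] $h=1$ and $a,b$ are even, or
\item[(E2)] $h=M_0$ and $p$ divides $a$ and $b$.
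\end{itemize}
In case \textup{(E1)} with $a\ne b$, the monomial lies in $[\cK_a,\cK_b]$. In case \textup{(E1)} with $a=b$, and in case \textup{(E2)}, it occurs in no element of $[\cK_a,\cK_b]$.
\end{lemma}

\begin{proof}
Put $V=[\cK_a^\circ,\cK_b^\circ]$, $a_0=\lceil a/2\rceil$, and $b_0=\lceil b/2\rceil$. Call $(i,j)$ \emph{admissible} if $0\le i\le a_0$ and $0\le j\le b_0$. Monomials $z^if\in\fg_a$ and $z^jg\in\fg_b$ then lie in $\cK_a^\circ$ and $\cK_b^\circ$. Note that $2l+\deg h=a+b+2$.

Assume that neither (E1) nor (E2) holds. Then $l\le a_0+b_0$, so there is an admissible $(i,j)$ with $i+j=l$. Any monomial $h'$ with $\deg h'=\deg h$ factors as $fg$, with degrees $a+1-2i$ and $b+1-2j$. For $u,v\in\{x_1,\dots,x_{2r}\}$, formulas \eqref{eq:contact} and \eqref{eq:exchange} give
\[
 [z^ifu,z^jgv]-[z^ifv,z^jgu]=z^l\bigl(2h'\{u,v\}+T_{u,v}(h')\bigr)\in V .
\]
By (T1), $z^lh\in V$ if the degree of $h$ in some pair is not $-2$ modulo $p$. Suppose that all these degrees are $-2$ modulo $p$, that $r\ge2$, and that $h\ne M_0$. Then (T2) applies, and its additional monomial has degree $0$ modulo $p$ in one pair. So again $z^lh\in V$.

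There remain the case $h=M_0$ and the case $r=1$, $\deg h=p-2$. In both, $\deg h\equiv-2r$. For admissible $(i,j)$ with $i+j=l+1$, factor $h=fg$ with $z^if\in\fg_a$ and $z^jg\in\fg_b$. The term $z^{l+1}\{f,g\}$ of \eqref{eq:contact} is zero or involves only monomials already treated. Hence
\[
 (bi-aj)\,z^lh\in V .
\]

If $\deg h=3$, then $p=5$ and $a+b=2l+1\le9$. By symmetry let $a$ be even. The choice $(i,j)=(a_0,b_0)$ gives the coefficient $-a/2\ne0$.

Otherwise $\deg h\ge5$, so $a_0+b_0\ge l+2$ and two consecutive values of $i$ are admissible. Suppose that $bi-aj=(a+b)i-a(l+1)$ vanishes for both. Then $p\mid a+b$ and $p\mid a(l+1)$. The first condition gives $l\equiv r+1$. If $p\mid l+1$, then $p\mid r+2$, so $r>1$ and $z^lh$ is the top monomial, which is not in $\cK_N$. Thus $p$ divides $a$ and $b$. As (E2) is excluded, $r=1$ and $\deg h=p-2$. But then $l=2$ and $a+b=p$, which is impossible. This proves the first assertion.

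In case (E1), the monomials $f,g$ in \eqref{eq:contact} have even degree, so $\{f,g\}$ has no constant term. The only bracket of monomials that can contain $z^l$ is
\[
 [z^{a/2+1},z^{b/2+1}]=(b-a)z^l .
\]
Since $a,b$ are even and $a+b=2l-2\le2p-4$, the coefficient vanishes exactly when $a=b$. In case (E2), the second term of \eqref{eq:contact} always vanishes. The first term does not contain $z^lM_0$, because a Poisson bracket is a sum of derivatives.
\end{proof}

The coefficient $b-a$ is the one familiar from the group of substitutions in one variable \cite{Jennings}. Here it arises on the $z$-axis.

\begin{proof}[Proof of Theorem~\ref{thm:contact}]
Lemma~\ref{lem:Kbracket} has no exception when $a=1$. Together with Lemma~\ref{lem:Kupper} and \eqref{eq:gr}, it gives
\[
 P_j(U)=\gamma_j(U),\qquad\gr\gamma_j(U)=\textstyle\bigoplus_{e\ge j}\cK_e\qquad(j\ge2).
\]
This determines the class. It also gives (4), because $\dim\fg_1=\binom{2r+2}3+2r$.

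For (2), the lowest component of $\gr[\gamma_a(U),\gamma_b(U)]$, in degree $a+b$, is $[\cK_a,\cK_b]$. A monomial of type (E1) with $a=b$ exists exactly when $a$ is even and $a+1\le p-1$. This is (i). A monomial of type (E2) has $a+b=2r(p-1)+2l-2$, so $l$ is the residue of $r+1$ modulo $p$. It belongs to $\cK_{a+b}$ exactly when $p\nmid r+2$. This is (ii). The two cases occur in different degrees $a+b$. So $[\cK_a,\cK_b]$ has codimension one in $\cK_{a+b}$ in cases (i) and (ii), and equals $\cK_{a+b}$ otherwise.

In a degree $e>a+b$, both $[\cK_a,\cK_{e-a}]$ and $[\cK_{a+1},\cK_{e-a-1}]$ lie in $\gr[\gamma_a(U),\gamma_b(U)]$. At most one of the two index pairs is exceptional, so all of $\cK_e$ is obtained. This proves (2).

For (3), we claim that
\[
 \gr U^{(j)}=\cK_{2^j}^\circ\oplus\textstyle\bigoplus_{e>2^j}\cK_e\qquad(j\ge2).
\]
Let $a=2^j$ with $j\ge1$, and suppose that $\gr U^{(j)}$ contains the right side, as it does for $j=1$. The component of $\gr U^{(j+1)}$ in degree $2a$ lies between $[\cK_a^\circ,\cK_a^\circ]$ and $[\cK_a,\cK_a]$. Since $p\nmid a$, both equal $\cK_{2a}^\circ$. In degree $2a+1$ we have $[\cK_a^\circ,\cK_{a+1}^\circ]=\cK_{2a+1}$. All higher components follow by bracketing with $\cK_1$, because $U^{(j+1)}$ is normal. This proves the claim.

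Now $\cK_{2^j}$ contains a power of $z$ exactly when $2^{j-1}+1\le p-1$, which gives (3). Finally $\cK_c^\circ\ne0$, so $U^{(j)}=1$ exactly when $2^j>c$. The derived length is therefore $\lceil\log_2(c+1)\rceil$.
\end{proof}

\end{document}
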